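# Chessboard cells and the torsion of real flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all torsion in the integral cohomology of a real flag manifold has order two, for every real semisimple group, every parabolic subgroup and every rank-one local system. As a consequence we determine the Witt groups, and hence the KO-groups, of all complex flag varieties. The starting point is a chain-level form of Brenti and Carnevale's reduction to chessboard permutations.

## 1. Results

**Theorem A.** Let $G$ be a connected real semisimple Lie group, $P$ a parabolic subgroup, and $\mathcal L$ a local system on $G/P$ with fibre $\mathbb Z$. Then the torsion of $H^*(G/P;\mathcal L)$ is annihilated by $2$.

Consequently the number of summands $\mathbb Z/2$ in degree $n$ is the coefficient of $t^n$ in $t(P_2-P_0)/(1+t)$. Here $P_2$ counts Bruhat cells by dimension, and $P_0$ is the Poincaré polynomial with coefficients in $\mathcal L\otimes\mathbb Q$.

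**Previous results.** For $G=SL_n(\mathbb R)$, Ehresmann [E] treated Grassmannians. Matszangosz [Ma] treated even flags and conjectured the general type A case, and Yang [Y] treated complete flags. Hudson, Matszangosz and Wendt [HMW] proved Theorem A for $SL_n(\mathbb R)$; we use their theorem.

Outside type A, the statement is classical for special spaces such as $SO(n)$, and when all root multiplicities exceed one. The best further result I know is that of Lambert and Rabelo [LR]. They computed the untwisted homology by machine for the split groups $B_n,C_n,D_n$ with $n\le7$, and for $F_4,E_6,E_7$.

Theorem A covers all ranks, $E_8$, all non-split groups and all twists. It also shows that the two-torsion hypothesis in Liu and Liu's simplified formula for the cellular $\mathbb A^1$-homology of split flag varieties [LL] always holds.

For a complex flag variety $X_{\mathbb C}$, let $W^i(X_{\mathbb C})$, $i\in\mathbb Z/4$, be the cokernel of realification $K^{2i}\to KO^{2i}$. These groups equal Balmer's Witt groups [Z1]. Together with the numbers of cells, they determine the KO-groups [Z2, §1.1].

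**Theorem B.** Let $X$ be the flag manifold of the split real form, with complexification $X_{\mathbb C}$. Then
$$\dim_{\mathbb F_2}W^i(X_{\mathbb C})=\sum_{j\equiv i\ (4)}\dim H^j(X;\mathbb Q).$$

These groups were known for full flags [Z2], classical types [H], Hermitian symmetric spaces (see [Z1]), and for $G_2$, $F_4$ and some varieties of type E [HZ]. Many cases of type E are left open in [HZ].

**Method.** Brenti and Carnevale [BC, §4] evaluate signed odd-length sums in two steps. They cancel all non-chessboard permutations, and then shift and enlarge the components of the parabolic subset. Lemmas 1 and 5 lift these steps to cohomology in every Lie type. The cases that remain are treated individually, without machine computation. A connection between signed Weyl group sums and real flag manifolds appears earlier in work of Casian and Kodama [CK].

## 2. Chessboard cells

### Notation

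We may take $G$ to be the real points of a simply connected algebraic group. Its maximal compact subgroup $K$ is then connected. Let $M$ be the centralizer in $K$ of a maximal split torus.

The restricted root system has simple roots $\alpha_i$ ($i\in S$, Bourbaki numbering), Weyl group $W$, weight lattice $\Lambda$ and fundamental weights $\omega_i$. Put $m_\beta=\dim\mathfrak g_\beta+\dim\mathfrak g_{2\beta}$. Let $\rho$ be half the sum of the positive roots, with multiplicities. Call a node $i$ *thin* if $m_{\alpha_i}=1$.

For $J\subseteq S$ write $X_J=G/P_J=K/K_J$, and let $H_J$ be the identity component of $K_J$. Then $K_J=MH_J$. For $I\subseteq J$, the fibre $F_{J/I}$ of $X_I\to X_J$ is a flag manifold of the Levi subgroup. We write subsets of $S$ as strings of digits.

We use three standard facts [DKV, Ko, RS].

* **(B1)** The Bruhat cells form a CW structure. They are indexed by minimal coset representatives $w\in W^J$, or by the weights $\nu=w\sum_{i\notin J}\omega_i$. The cell $\nu$ has dimension $\sum m_\beta$, summed over indivisible $\beta>0$ with $(\nu,\beta)<0$.
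* **(B2)** Incidence numbers vanish except for Bruhat covers $w,s_\beta w$ with $m_\beta=1$. There the incidence number is a sum of two signs, one for each connecting arc. So it is $0$ or $\pm2$ for every rank-one local system. With constant coefficients it is $0$ if $\langle w\rho,\beta^\vee\rangle$ is odd.
* **(B3)** $H_1(X_J;\mathbb F_2)=\pi_0(K_J)$, with basis $\gamma_i=\alpha_i^\vee(-1)$ for thin $i\notin J$. These elements correspond to the 1-cells and are separated by the fundamental characters of $P_J$.

A *twist* of a connected space $X$ is a class $\chi\in H^1(X;\mathbb F_2)$. It defines a local system $\mathbb Z_\chi$. For a prime field $k$, put
$$h^*(X;\chi)=\begin{cases}H^*(X;\mathbb Z_\chi\otimes k),&k\ne\mathbb F_2,\\ H\big(H^*(X;\mathbb F_2),\,Sq^1+\chi\big),&k=\mathbb F_2.\end{cases}$$
For flag manifolds and pairs of their subcomplexes, $h$ is computed by halving the cellular differential and tensoring with $k$.

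The sum $\mathbf h(X)=\bigoplus_\chi h(X;\chi)$ is a ring. It satisfies Poincaré duality if $X$ is a closed manifold. Write $[X]_k$ for its Poincaré polynomial and $b_k(X)$ for its dimension. Put $\langle a_1,\dots,a_r\rangle=\prod(1+t^{a_j})$. Inequalities between polynomials are coefficientwise.

Call $X$ *good* if $2$ annihilates the torsion of every $H^*(X;\mathbb Z_\chi)$. Smith normal form gives
$$[X]_{\mathbb F_p}-[X]_{\mathbb Q}=\sum(t^{n-1}+t^n),\tag{1}$$
with one term for each cyclic summand of $\bigoplus_\chi H^n(X;\mathbb Z_\chi)$ of order $p^r\neq2$. Thus $X$ is good if and only if $b_k(X)\le b_{\mathbb Q}(X)$ for all $k$.

Products of good spaces are good. So we assume $G$ simple. By induction on the real rank, we also assume that $F_{J/I}$ is good whenever $J\neq S$.

### The chessboard reduction

By (B3), $K$ acts on each $\mathbb Z_\chi$. The subgroup $M$ preserves each cell, and acts on the corresponding cochain by a character $\varepsilon_w:M\to\{\pm1\}$. Call $w$ a *chessboard cell for $\chi$* if $\varepsilon_w=1$.

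**Lemma 1.** The chessboard cells span a direct summand of the cellular complex of $\mathbb Z_\chi$. The cohomology of the complementary summand is annihilated by $2$, so it contributes nothing to $h$.

*Proof.* The differential commutes with $M$, so the complex splits according to the characters $\varepsilon_w$. Since $K$ is connected, $M$ acts trivially on cohomology. On a summand with nontrivial character, some element of $M$ also acts as $-1$. ∎

If $\chi$ is the sign of a real character of weight $\lambda$, then
$$\varepsilon_w(\beta^\vee(-1))=(-1)^{\langle\rho-w\rho+w\lambda,\beta^\vee\rangle},\tag{2}$$
because the tangent weights of the cell sum to $\rho-w\rho$. For split $G$, the chessboard condition is therefore $w^{-1}\rho\equiv\rho+\lambda\pmod{2\Lambda}$. Hence:

**(C)** *For split $G$, the cell $w$ is chessboard for some twist if and only if all the coroots $w\alpha_j^\vee$, $j\in J$, have odd height. That twist is then unique.*

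For $SL_n$ and $\lambda=0$, the condition says that $w(i)$ and $w(i+1)$ always have opposite parity. These are exactly the chessboard permutations of [BC].

**Lemma 2.** Suppose the restricted root system has type E or F. If $w$ and $s_\beta w$ are chessboard for the same twist, then $\langle\rho,\beta^\vee\rangle$ is even.

*Proof.* Put $\mu=w(\rho-\lambda)$. By (2), $\mu\equiv\rho\equiv s_\beta\mu\pmod{2\Lambda}$. Since $\beta\notin2\Lambda$, the number $\langle\mu,\beta^\vee\rangle$ is even, and hence so is $\langle\rho,\beta^\vee\rangle$. ∎

**Lemma 3.** Suppose that, for each twist and each $n$, the nonzero incidences between chessboard cells of dimensions $n$ and $n+1$ form a forest. Then $X_J$ is good.

*Proof.* A matrix with entries $0,\pm1$ supported on a forest has all its minors in $\{0,\pm1\}$. Apply this to the halved differential and use Lemma 1. ∎

## 3. Comparing flag manifolds

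**Lemma 4.** Let $F\to E\to B$ be a bundle of connected spaces whose fibre is a real flag manifold. Assume that $H^*(E;\mathbb F_2)\to H^*(F;\mathbb F_2)$ is onto. Assume also that each component of the structure group contains an element preserving every Bruhat cell. Then there is a multiplicative spectral sequence, graded by the twists of $E$,
$$E_2=\mathbf h(B)\otimes\mathbf h(F)\Longrightarrow\mathbf h(E).$$
If $B$ and $F$ are good, the dimension of $E_2$ in each bidegree and twist is independent of $k$.

*Proof.* Fix a twist $\chi$ of $E$. Monodromy is represented by diagonal sign matrices on $C^*(F;\mathbb Z_\chi)$. Choose such a matrix $m$ for each loop in a basis of $H_1(B;\mathbb F_2)$. These matrices split the integral complex, and hence $h(F;\chi)$, into summands indexed by the twists $\epsilon$ of $B$.

For $k\neq\mathbb F_2$, the Serre spectral sequence has
$$E_2=\bigoplus_\epsilon h(B;\epsilon)\otimes h(F;\chi)_\epsilon.$$

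For $k=\mathbb F_2$, give the complex $(H^*(E;\mathbb F_2),Sq^1+\chi)$ the Serre filtration. By Leray–Hirsch, $E_1=H^*(B;\mathbb F_2)\otimes h(F;\chi)$. The Leibniz rule gives $d_1=Sq^1\otimes1+A$, where $A\in H^1(B;\mathbb F_2)\otimes\operatorname{End}h(F;\chi)$. The cellular complex of the mapping torus shows that $A$ takes the value $(1-m)/2$ on a chosen loop. So $E_2$ is given by the same formula.

Finally sum over $\chi$, using the exact sequence $0\to H^1(B)\to H^1(E)\to H^1(F)\to0$ with $\mathbb F_2$ coefficients. ∎

The lemma applies to flag bundles of vector bundles. It applies to $X_I\to X_J$ by counting cells. In particular:

**(V)** *If $\chi$ is nontrivial on the fibre of such an $\mathbb{RP}^1$-bundle, then $h(E;\chi)=0$. Hence $\mathbf h(X_\varnothing)=h(X_\varnothing;0)$ for split $G$.*

**Lemma 5.** Let $V\to B$ be a real vector bundle of rank $n$.

(a) Let $E$ be a flag bundle of $V$ with at most one block of odd size, and let $F$ be its fibre. Then $[E]_k=[B]_k[F]$. So $E$ is good if and only if $B$ is.

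(b) If $n$ is even, $\mathbb P(V)\to B$ has a Gysin sequence with Euler class $e\in h^n(B;w_1V)$. If $e=0$, then $[\mathbb P(V)]_k=[B]_k\langle n-1\rangle$. This happens whenever $V$ has a summand of odd rank.

*Proof.* (a) By (C), the chessboard cells of $\mathrm{Gr}_2(\mathbb R^n)$, $n\geq3$, are the subsets $\{i,i+1\}$, together with $\{1,n\}$ if $n$ is even.

Let $e,e'$ be the Euler classes of the tautological and quotient bundles. We have $ee'=0$. Also $e^{n-2}$ is the point class up to sign, and so is $e'^2$ for even $n$. Thus $1,e,\dots,e^{n-2}$, together with $e'$ for even $n$, are independent over every $k$. By the count of cells they form a basis.

These classes extend to $\mathrm{Gr}_2(V)$, so its spectral sequence collapses. In general, the bundle of splittings of $V$ into planes and at most one line is an iterated $\mathrm{Gr}_2$-bundle over both $E$ and $B$.

(b) For $k\ne\mathbb F_2$, use the sphere bundle. For $k=\mathbb F_2$, let $L$ be the tautological line. The class $w_{n-1}(V/L)$ restricts to the top class of the fibre, and $Sq^1+w_1V$ sends it to $w_nV$. The Euler class of a bundle of odd rank vanishes in $h$; over $\mathbb F_2$ this is the identity $(Sq^1+w_1)w_{2j}=w_{2j+1}$. ∎

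A component of $J$ of type $A_{n-1}$ with thin nodes gives a rank $n$ bundle on $X_J$. Its flag bundles are the spaces $X_I$ obtained by deleting nodes of that component. Also, $W$-conjugate subsets give conjugate groups $K_J$, and hence diffeomorphic manifolds.

Write $I\sim J$ for the equivalence relation generated by conjugation and by the deletions allowed in Lemma 5(a). It contains the shifting and enlarging moves of [BC]. **Goodness is invariant under $\sim$.**

### Rational cohomology

For $k\ne\mathbb F_2$, (B3) gives $\mathbf h(X_J)=H^*(K/H_J;k)$.

Over $\mathbb Q$, Cartan's theorem [GHV] identifies this with the Koszul homology of the polynomial generators of $H^*(BK)$ acting on $H^*(BH_J)$. A class of Koszul degree $i$ and internal degree $2L$ has degree $2L-i$, and $0\le i\le\operatorname{rk}K-\operatorname{rk}H_J$. If the two rings have generators in degrees $2d_a$ and $2d'_b$, then a sum over a basis gives
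$$\sum(-1)^iq^L=\frac{\prod(1-q^{d_a})}{\prod(1-q^{d'_b})}.\tag{3}$$
For odd $p$, when both rings are polynomial, the Koszul homology bounds $\mathbf h(X_J)$ from above by the Eilenberg–Moore spectral sequence.

Call $J$ *full* if $H^*(BK;\mathbb Q)\to H^*(BH_J;\mathbb Q)$ is onto. Equivalently, $b_{\mathbb Q}(X_J)=2^{\operatorname{rk}K-\operatorname{rk}H_J}$.

**Lemma 6.** Let $I\subset J\neq S$, with $X_J$ good. If the rational spectral sequence of $X_I\to X_J$ collapses, then $X_I$ is good and $[X_I]=[X_J][F_{J/I}]$. It collapses if $J$ is full or if $\operatorname{rk}H_I=\operatorname{rk}H_J$.

*Proof.* We have $b_k(X_I)\le b(X_J)\,b(F_{J/I})=b_{\mathbb Q}(X_I)$. The two criteria for collapse are standard consequences of Cartan's theorem [GHV]. ∎

**Lemma 7.** Let $G$ be split and $J=I\sqcup\{i\}$, where $i$ is not adjacent to $I$. Thus $X_I=\mathbb P(V)$ for a plane bundle $V$ on $X_J$. Suppose that $I$ is full, $X_I$ is good, and $\mathbf h^n(X_I)=0$ for $0<n\le2r-2$. If $e(V)^r=0$ over every $k$, then $X_J$ is good and
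$$[X_J]=(1+t^2+\dots+t^{2r-2})\,[X_I]/\langle2r-1\rangle.$$

*Proof.* The Gysin sequence gives $e^{r-1}\ne0$ and $\dim\operatorname{coker}e=b(X_I)/2$. So $b_k(X_J)\le r\,b(X_I)/2$.

The group $H_J$ is locally $H_I\times SO(2)$. Fullness reduces Cartan's complex to a Koszul complex over $\mathbb Q[e]$ on $c$ elements, where $2^c=b(X_I)$. These elements generate the ideal $(e^r)$. So the homology is $\mathbb Q[e]/(e^r)$ tensored with an exterior algebra on $c-1$ generators. This attains the bound and gives the formula. ∎

**Lemma 8.** For split $G$ of type E or F and $k=\mathbb F_2$, the ring $\mathbf h(X_\varnothing)$ has generators of degrees $a_1,\dots,a_r$ whose square-free products form a basis. So $[X_\varnothing]_{\mathbb F_2}=\langle a_1,\dots,a_r\rangle$ and $\sum a_j=\dim X_\varnothing$.

*Proof.* Put $X=K/M$ and $Z=EK\times_K(X\times X)$. Each of the two projections $Z\to BM$ has fibre $X$.

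The elementary abelian 2-group $M$ has exactly $|W|=\dim H^*(X;\mathbb F_2)$ fixed points on $X$. By Borel's fixed point criterion, Lemma 4 applies. Since $\mathbf h(BM)=\mathbb F_2$, Lemma 1 shows that both fibre restrictions $h(Z;0)\to h(X;0)$ are isomorphisms.

Restriction to $X\times X$ therefore gives $h(Z;0)$ a multiplicative coproduct with counit. By Borel's structure theorem [Bo], which does not require coassociativity, it is a tensor product of algebras $\mathbb F_2[x]/(x^{2^s})$. Now use (V). ∎

## 4. Classical and non-split groups

If there is no thin node, there are no nontrivial twists and all incidences vanish. By the classification of real forms, the remaining Lie algebras are:

* the split forms and $\mathfrak{so}(p,q)$;
* $\mathfrak{su}(n,n)$, $\mathfrak{so}^*(4n)$ and $\mathfrak e_{7(-25)}$, of restricted type $C_n$;
* $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ and $\mathfrak e_{8(-24)}$, of restricted type $F_4$.

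In the last two families, long roots have multiplicity $1$ and short roots have even multiplicity $m$. Split type A is [HMW].

### 4.1. The algebras $\mathfrak{so}(p,q)$, $p\le q$

An isotropic flag consists of a flag in $\mathbb R^p$, with largest space $V$ of dimension $d$, and an isometric embedding $\phi:V\to\mathbb R^q$. So $X$ fibres over a type A flag manifold $B$.

If $d\ge q-1$, then $X\cong B\times SO(q)$. The space $SO(q)$ is good. This is classical for constant coefficients. For the nontrivial twist, $-1\in\mathrm{Spin}(q)$ acts on cohomology both as $-1$ and as the identity.

Let $d\le q-2$. The fibre is simply connected, so all twists come from $B$. We use the homological form of Miller's splitting [Mi].

Fix $\mathbb R^p\subseteq\mathbb R^q$, and filter $X$ by the sets $X^j=\{\operatorname{rank}(\phi-\mathrm{id})\le j\}$. Put $Y_j=\mathrm{Gr}_j(V)$. Let $Z_j$ consist of the pairs $(U,\phi)$ with $U\in Y_j$ and $\phi=\mathrm{id}$ on $V\cap U^\perp$. It is a bundle over $Y_j$ whose fibres are simply connected Stiefel manifolds.

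The map $Z_j\to X^j$ identifies $X^j\setminus X^{j-1}$ with the open set where $\phi$ fixes no nonzero vector of $U$. By the Cayley transform, this set is a vector bundle over $Y_j$. The Umkehr map from $Y_j$ to $Z_j$, followed by
$$H_*(Z_j)\to H_*(X^j)\to H_*(X^j,X^{j-1}),$$
is the Thom isomorphism. So the long exact sequences split, and $H_*(X;\mathbb Z_\chi)$ is a sum of shifted twisted homologies of the $Y_j$.

It remains to show that $Y_j$ is good. If $j(d-j)$ is even, use Lemma 5(a). Otherwise, the flag bundle with blocks $(1,j-1,d-j)$ and Lemma 5(a) reduce the question to $\mathbb P(V)$. If the given flag in $V$ has an odd block, use Lemma 5(b). If not, $\mathbb P(V)$ is a flag bundle with even blocks over the type A manifold $\mathrm{Fl}(1,d-1,p-d)$, and Lemma 5(a) applies.

### 4.2. The algebras $\mathfrak{sp}(2n,\mathbb R)$

Here $X=U(n)/H$ with $H=\prod O(d_i)\times U(l)$ and $n=l+\sum d_i$. Put $a=\sum\lfloor d_i/2\rfloor$.

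Over every $k$, the ring $R=\mathbf h(BH)$ is polynomial on $a+l$ Pontryagin, Euler and Chern classes, whose degrees do not depend on $k$ (see [Ca] for twisted coefficients). The images $c_1,\dots,c_n\in R$ of the universal Chern classes are the coefficients of $P(z^2)C(z)$. Here $P$ is the product of the signed Pontryagin polynomials and has degree $a$, while $C$ is the Chern polynomial of $U(l)$.

The Koszul homology of $c_1,\dots,c_n$ on $R$ bounds $\mathbf h(X)$ above, with equality over $\mathbb Q$. Only $k=\mathbb F_2$ needs comment. The ring $H^*(BH;\mathbb F_2)$ is polynomial in $n$ variables and finite over $H^*(BU(n);\mathbb F_2)$. So the $c_j$ form a regular sequence, with quotient $H^*(X;\mathbb F_2)$. They are killed by $Sq^1$, so $Sq^1+\chi$ acts on the Koszul resolution. The spectral sequence of this double complex gives the bound.

The $c_j$ with $j$ odd and $j\le l$ generate the ideal of odd coefficients of $C$, which contains all the other odd $c_j$. The even $c_j$ vanish for $j>2a+2\lfloor l/2\rfloor$. Thus a fixed set of $a+l$ of the $c_j$ generates the whole ideal.

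The quotient is finite-dimensional, since over a field $P(z^2)C(z)=1$ forces $P=C=1$. So these $a+l$ elements form a regular sequence. The dimension of the Koszul homology then depends only on degrees, and $X$ is good.

### 4.3. Restricted type $C_n$ with $m$ even

For long $\beta$, the number $\langle\rho,\beta^\vee\rangle$ is odd. By (B2), all untwisted incidences vanish.

By (B3), $\pi_0(M)=\mathbb Z/2$. So a nontrivial twist takes the value $-1$ on every $W$-conjugate of $\gamma_n$. The element $\gamma_n$ acts trivially on long root spaces and by scalars on the even-dimensional short ones. Hence $\varepsilon_w(\gamma_n)=-1$ for all $w$. There are no chessboard cells, and Lemma 1 applies.

### 4.4. Restricted type $F_4$ with $m$ even

In Bourbaki coordinates, $\rho=(3,2,1,0)+\frac m2(5,1,1,1)$. By (B2) and Lemma 2, incidences between chessboard cells come only from the orthogonal roots $e_2\pm e_4$ and $e_1\pm e_3$. Each of these reflections changes the sign of one of the coordinates
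$$(a,b,c,d)=(\nu_2-\nu_4,\ \nu_2+\nu_4,\ \nu_1-\nu_3,\ \nu_1+\nu_3).$$

The positive short roots take the values $(y\pm x)/2$ on $\nu$, where $x$ precedes $y$ in this list. Changing $y>0$ to $-y$ never lowers the number of short inversions. It preserves that number exactly when $|y|<|x|$ for every earlier $x$. An incidence must preserve it, because both the length and the dimension change by one.

The possible absolute values are as follows.

| $J$ | dominant weight | absolute values of $a,b,c,d$, in some order |
|---|---|---|
| 34 | $(3,2,1,0)$ | $5,1,1,1$; or $4,2,2,2$; or $3,3,3,1$ |
| 134 | $(2,1,1,0)$ | $3,1,1,1$; or $2,2,2,0$ |
| 234 | $(1,1,0,0)$ | $2,0,0,0$; or $1,1,1,1$ |
| 123 | $(1,0,0,0)$ | $1,1,0,0$ |

Each list has at most two distinct values. So at most one of $b,c,d$ can change sign along an incidence. Every component of the incidence graph therefore lies in a square occupying three dimensions, and Lemma 3 applies.

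The equal-rank case of Lemma 6 now gives $\varnothing,3,4$ from $34$, gives $1,13,14$ from $134$, and gives $23$ from $123$. In each case the fibre has positive Euler characteristic. Finally, $1\sim12\sim2$ and $14\sim124\sim24$.

## 5. Split $G_2$ and $F_4$

For $G_2$, the two partial flag manifolds have one cell in each dimension, so Lemma 3 applies. For $X_\varnothing$, use (V). The stabilizer of $\rho$ modulo $2\Lambda$ has order $4$, so $b_k\le4=b_{\mathbb Q}$.

Now let $G$ be split of type $F_4$. Then $K$ is locally $Sp(3)\times Sp(1)$.

**$J=123$ and $J=234$.** There are at most two cells in each dimension. Each $w\ne1$ covers some $s_iw$, and Lemma 2 excludes this incidence. So Lemma 3 applies.

**Low degrees.** The untwisted chessboard elements form the subgroup $\{w:\rho-w\rho\in2\Lambda\}$, and $\Lambda$ is the root lattice. If the last letter $s_i$ of a reduced word occurs only once, then $\alpha_i$ has coefficient $1$ in $\rho-w\rho$. So in every reduced word for a chessboard element, the last letter recurs. By inversion, the first letter recurs too.

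This excludes lengths $1$ and $2$. In length $4$ it leaves $s_2s_3s_2s_3$, $s_2s_1s_3s_2$ and $s_3s_2s_4s_3$. For the first two, $\rho-w\rho$ has coefficient $3$ at $\alpha_2$ and at $\alpha_3$ respectively. So only the third can be chessboard.

Hence $\dim h^n(X_J;0)$ is independent of $k$ for $n\le4$, and
$$h^4(X_J;0)=0\quad\text{if }3\in J.\tag{4}$$

**$J=\varnothing$.** For $k\neq\mathbb F_2$, the polynomial is that of $K$, namely $\langle3,3,7,11\rangle$. So the degrees in Lemma 8 are $3,3$ and further numbers $\ge5$ with sum $18$. By (1) they include $7$. They are therefore $7,11$ or $5,6,7$.

The group $H_{123}$ is locally $SU(2)^3$. So $X_{123}$ has classes only in degrees $\equiv0,3\pmod4$, and $[X_\varnothing]\le[X_{123}]\langle3,3,3\rangle$. This excludes degree $5$, and $X_\varnothing$ is good.

**$J=12$ and $J=34$.** Here $H_J$ is locally $SO(3)$. So $J$ is full and $[X_J]_{\mathbb Q}=\langle3,7,11\rangle$. Thus $h^4(X_J;0)=0$ for every $k$.

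The fibre of $X_\varnothing\to X_J$ has polynomial $\langle3\rangle$. Its top class is untwisted, since the positive roots of $A_2$ sum to an element of $2\Lambda$. So the spectral sequence collapses for every $k$, and $X_J$ is good.

**$J=134$.** Apply Lemma 7 with $I=34$ and $r=2$, using (4).

**$J=23$.** The good space $X_2$ is the projective bundle of the orientable rank 4 bundle coming from $Sp_4$. Its Euler class vanishes by (4), so Lemma 5(b) applies.

Every other proper subset is equivalent under $\sim$ to one of these.

## 6. Split $E_6$, $E_7$ and $E_8$

Write $E_n/Y$ for $X_J$ with $J$ of type $Y$. The group $K$ is locally $Sp(4)$, $SU(8)$ or $\mathrm{Spin}(16)$. The inclusions among these groups are standard up to automorphism, because there are no other nontrivial representations of the required dimensions.

### 6.1. Five basic manifolds

**Proposition 9.** The following manifolds are good, with the stated degrees.

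| manifold | $H_J$, locally | degrees of a basis of $\mathbf h$ |
|---|---|---|
| $E_6/D_5$ | $Sp(2)^2$ | $0,4,8,8,12,16$ |
| $E_7/E_6$ | $Sp(4)$ | those of $\langle5,9,13\rangle$ |
| $E_6/A_5$ | $SU(4)$ | $0,6,15,21$ |
| $E_7/D_6$ | $SU(4)^2$ | $n$ and $33-n$, for $n=0,4,6,8,8,12,12,16$ |
| $E_8/E_7$ | $SU(8)$ | $n$ and $57-n$, for $n=0,6,10,12,14,18,20,24$ |

*Proof.* The first two are minuscule, so all Bruhat covers come from simple reflections. Lemma 2 excludes these incidences. The degrees are those of $Sp(4)/Sp(2)^2$ and $SU(8)/Sp(4)$.

In the last three cases the cells are the roots $\nu=w\theta$, where $\theta$ is the highest root. Let $N$ be the Coxeter number, which is even. The cell $\nu$ has dimension $N-1-\operatorname{ht}\nu$ if $\nu>0$, and $N-2-\operatorname{ht}\nu$ if $\nu<0$.

The only covers not given by simple reflections join $\alpha_a$ to $-\alpha_b$ for adjacent nodes $a,b$. They form the bipartite double cover of the Dynkin tree, which is a forest. So Lemma 3 applies.

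The node outside $J$ has coefficient $2$ in $\theta$. By (C), chessboard roots therefore have odd height. So even classes have degree at most $N-2$, and odd classes have degree at least $N-1$. Since $\operatorname{rk}K-\operatorname{rk}H_J=1$, no cancellation occurs in (3). Expanding (3) gives the table. ∎

### 6.2. Orbit filtrations

Let $J=S\setminus\{j\}$ in $E_n$, and put $Q=S\setminus\{n\}$. The $P_Q$-orbits on $X_J$ correspond to the $Q$-dominant weights $\nu\in W\omega_j$.

Let $\ell$ be the dimension of the cell $\nu$; we call it the *shift*. The orbit is an $\mathbb R^\ell$-bundle over the base $F_{Q/Q_\nu}$, where $Q_\nu=\{i\in Q:(\nu,\alpha_i)=0\}$.

Ordering the orbits by dimension filters $X_J$ by subcomplexes, compatibly with Lemma 1. If some coefficient of $\nu$ on $Q$ equals $1$, the two twists of $X_J$ restrict to distinct twists of the base. By the Thom isomorphism, the orbit then contributes at most $t^\ell[F_{Q/Q_\nu}]$ to $[X_J]$.

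We need three decompositions. For $E_7/D_5A_1$, of dimension 42:

| $\nu$ | base | cells | shift |
|---|---|---|---|
| $\omega_6$ | $E_6/D_5$ | 27 | 0 (26) |
| $\omega_5-\omega_7$ | $E_6/A_4A_1$ | 216 | 2 (15) |
| $\omega_1+\omega_6-2\omega_7$ | $E_6/D_4$ | 270 | 9 |

For $E_8/D_7$, of dimension 78:

| $\nu$ | base | cells | shift |
|---|---|---|---|
| $\omega_1$ | $E_7/D_6$ | 126 | 0 (45) |
| $\omega_2-\omega_8$ | $E_7/A_6$ | 576 | 7 (29) |
| $\omega_6-2\omega_8$ | $E_7/D_5A_1$ | 756 | 18 |

For $E_8/E_6A_1$, of dimension 83:

| $\nu$ | base | cells | shift |
|---|---|---|---|
| $\omega_7$ | $E_7/E_6$ | 56 | 0 (56) |
| $\omega_6-\omega_8$ | $E_7/D_5A_1$ | 756 | 2 (39) |
| $\omega_1+\omega_7-2\omega_8$ | $E_7/D_5$ | 1512 | 11 (29) |
| $2\omega_7-3\omega_8$ | $E_7/E_6$ | 56 | 28 |
| $\omega_3-2\omega_8$ | $E_7/A_5A_1$ | 2016 | 18 |

A bracketed number is the shift of a second orbit, obtained by $\nu\mapsto-\nu$, with a diffeomorphic base.

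The lists are complete because the numbers of cells add up to $756$, $2160$ and $6720$. A shift is the number of simple reflections needed to make $\nu$ dominant. The shifts of opposite orbits add up to $\dim X_J$ minus the dimension of the base.

### 6.3. The group $E_6$

The equal-rank case of Lemma 6 gives $D_4$ from $D_5$.

The space $E_6/A_4$ fibres over $E_6/D_5$ with fibre $SO(5)$, which has polynomial $\langle3,7\rangle$. So it has no class in degree $\equiv1\pmod4$. It also fibres over $E_6/A_5$ with fibre $\mathbb{RP}^5$, giving an $E_2$-term $\langle5,6,15\rangle$. There the classes of degrees $5$ and $21$ must cancel against those of degrees $6$ and $20$.

Hence $[E_6/A_4]_k=\langle11,15\rangle$ for all $k$. So $A_4$ is good and full, and all its subsets are good.

Every subset with only type A components is equivalent to $rA_1$ with $r\le3$. There is one conjugacy class for each $r$, and $3A_1\sim A_5$. This finishes $E_6$.

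Applying Lemma 5(a) to $A_5\supset A_3A_1\subset A_4A_1$ also gives
$$[E_6/A_4A_1]=(1+t^2+t^4)\langle6,15\rangle.\tag{5}$$

### 6.4. The group $E_7$

The subset $E_6$ is full. So each $I\subseteq E_6$ is good, with $[E_7/I]=\langle5,9,13\rangle[E_6/I]$. Taking $I=A_5\sim A_6$ gives
$$[E_7/A_6]=\langle5,9,13,15\rangle.\tag{6}$$
The group $E_7$ has two conjugacy classes of type $3A_1$ and one of type $4A_1$. So, up to $\sim$, the remaining subsets are $124567$, $24567$, $D_5A_1$ and $D_4A_1$.

**$J=124567$ and $J=24567$.** Let $J=124567$. The only cell of dimension at most $5$ outside the subcomplex $E_6/A_4A_1$ is $s_7s_6s_5s_4s_3$. It sends $\alpha_1$ to a root of height $6$, so it is not chessboard. With (5), this gives $\mathbf h^5(X_J)=0$.

The space $X_{12456}$ is $\mathbb P(V)$ for a rank 6 bundle $V$ on $X_J$. It is good and has a class of degree $5$. The Gysin sequence therefore forces $e(V)=0$ over every $k$, so $X_J$ is good.

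The pullback of $V$ to $X_{24567}$ also has zero Euler class. Its projective bundle is the good space $X_{2456}$, so $X_{24567}$ is good.

**$X=E_7/D_5A_1$.** The space $E_6/D_4$ has only even classes and has Euler characteristic $6$. So it has six classes in each twist. The orbit filtration gives
$$b_k(X)\le6+12+12+12+6=48.$$
This bound has exactly eleven classes in even degrees $\le12$, and none in degree $14$.

Over $\mathbb Q$, the series (3) is
$$(1+q+q^2)(1+q^2+q^4)(1+q^4)(1-q^5)(1-q^7).$$
Its coefficients up to $q^6$ are $1,1,2,1,3,1,2$. So there are at least eleven rational classes in even degrees $\le12$.

There is also a class in degree $16$. Indeed, the top class of $Sp(4)/Sp(2)^2$ is a characteristic class, and so it extends to $K/H_J$.

By duality there are at least $24$ even classes. The Euler characteristic is zero, so $b_{\mathbb Q}(X)\ge48$. Thus $X$ is good, and Lemma 6 gives $D_4A_1$.

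The bound of eleven is attained, so (3) has no cancellation up to $q^6$. Since the Koszul degree is at most $2$, we obtain
$$\mathbf h^n(E_7/D_5A_1)=0\quad\text{for }n=1,5,9,14.\tag{7}$$

### 6.5. The group $E_8$

We first determine how $\gamma_8$ acts. In each factor of $H_{D_7}$, which is locally $\mathrm{Spin}(7)^2$, it maps to $\mathrm{diag}(-1,-1,1,\dots,1)$. So it acts by an outer automorphism on both factors of $H_{D_6}$, and hence by $(-1)^L$ on $H^{2L}(BH_{D_6};\mathbb Q)$.

The third Chern class of $H_{E_7}$ restricts nontrivially to $H_{D_6}$, because $E_7/D_6$ has only one class of degree $6$. So $\gamma_8$ is also outer on $H_{E_7}$. Therefore:

**(S)** *On the rational cohomology of $K/H_{E_7}$ and of $H_{E_7}/H_{D_6}$, conjugation by $\gamma_8$ acts as $(-1)^L$ in internal degree $2L$.*

#### The space $X=E_8/D_7$

Consider the degrees $n\le27$ with $n\equiv3\pmod4$. By Proposition 9, (6) and (7), the orbit filtration allows only one class in degree $7$ and two in degree $27$.

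The class of degree $7$ is the cell $s_8s_7s_6s_5s_4s_3s_1$. It sends $\alpha_2$ to a root of height $6$, so it is not chessboard. Thus $\mathbf h^7(X)=0$.

With $T=q^2$, the series (3) is
$$\frac{(1-T^4)^2(1-T^5)(1-T^6)(1-T^7)}{(1-T)(1-T^2)(1-T^3)}.$$
Its coefficient of $T^7$ is $-2$, and the Koszul degree is at most $2$. So there are two rational classes of degree $27$. Hence
$$\dim\mathbf h^n(X)\text{ is independent of }k\text{ for }n\le27,\ n\equiv3\ (4).\tag{8}$$

The fibre of $E_8/D_6\to X$ is $(S^6\times S^6)/\pm1$, whose ring $\mathbf h$ is generated in degree $6$. Since $\mathbf h^7(X)=0$, the spectral sequence collapses for every $k$. The fibre is orientable. So a class of degree $n$ on $X$ gives classes of degrees $n$ and $n+12$ on $E_8/D_6$, with twists trivial on $\gamma_8$.

Now consider those twists in the spectral sequence of $E_8/D_6\to E_8/E_7$. By Lemma 4, the dimensions of its $E_2$-term can be computed over $\mathbb Q$. By (S), we keep exactly the terms with even total $L$. By Proposition 9, their degrees are of three kinds:

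* $\equiv0\pmod4$ and at most $40$;
* $\equiv3\pmod4$;
* $\equiv2\pmod4$ and at least $50$.

So if $\mathbf h^n(X)\ne0$ and $n<50$, then either $n\equiv3\pmod4$, or $n\equiv0\pmod4$ and $n\le28$.

Suppose that (1) contains a term $t^{n-1}+t^n$. By duality we may assume $n\le39$. Then $n\equiv0\pmod4$ and $n\le28$, which contradicts (8) in degree $n-1$. So $D_7$ is good, and Lemma 6 gives $D_6$.

#### The space $X=E_8/E_6$

The complexified vector representation of $\mathrm{Spin}(16)$ restricts to twice the standard representation of $Sp(4)$. So $H^*(BK;k)\to H^*(BH_J;k)$ is onto for $k\ne\mathbb F_2$. Thus $E_6$ is full, and $[X]_k=\langle15,19,23,27\rangle$ for those $k$.

Let $k=\mathbb F_2$. The twists of $X$ form the reduction modulo $2$ of $\mathbb Z\omega_7+\mathbb Z\omega_8$. This is the root lattice of the system $A_2$ orthogonal to $E_6$. Its Weyl group normalizes $K_J$, and so permutes the three nonzero twists transitively by diffeomorphisms of $X$. Now (V), applied to $X\to E_8/E_6A_1$, shows that $h(X;\chi)=0$ for all $\chi\ne0$.

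Consider the spectral sequence of $X\to E_8/E_7$. Write $u_n$ and $y_n$ for the classes of degree $n$ on the base and on the fibre.

By (S), the classes $u_6,u_{10},u_{14},u_{18}$ have twist $\omega_8$, while $u_{12},u_{20},u_{24}$ are untwisted. Over $\mathbb Q$, the classes $y_5,y_9,y_{13}$ transgress to the odd Chern classes $u_6,u_{10},u_{14}$. So they have twist $\omega_8$, and their products $y_{14},y_{18},y_{22}$ are untwisted. By Lemma 4, the same twists occur over $\mathbb F_2$.

The twisted part of $E_2$ must cancel completely. In particular $d_6y_5=u_6$. In degrees $19$ to $22$, the twisted part contains only $u_6y_{14}$ and $u_{12}y_9$. Hence $u_6\,d_6y_{14}=u_{12}y_9$. Since $d_6y_{14}$ is a multiple of $u_6y_9$, we get $u_6^2=u_{12}$.

In degrees $1$ to $17$, the untwisted part has basis
$$u_6y_5,\quad u_{12},\quad y_{14},\quad u_6y_9,\quad u_{10}y_5.$$
The first two cancel. So $\mathbf h^n(X)=0$ for $1\le n\le13$ and for $n=16$.

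By Lemma 8 and §6.3, the fibre of $X_\varnothing\to X$ has its ring $\mathbf h$ generated in degrees $3,7,11,15$. By the vanishing just proved, all differentials on these generators have zero target. Thus
$$[X_\varnothing]=\langle3,7,11,15\rangle[X].$$

Apply Lemma 8 to $E_8$ and compare lowest terms successively. This gives $[X]=\langle a_1,\dots,a_s\rangle$, with all $a_j\ge14$ and $\sum a_j=\dim X=84$. By (1), there are classes in degrees $15,19,23,27$. Each of these is less than $28$, so each is one of the $a_j$. They already sum to $84$.

So $[X]=\langle15,19,23,27\rangle$, and $X$ is good. By Lemma 6, all subsets of $E_6$ are good.

#### The space $X=E_8/E_6A_1$

Let $e$ be the Euler class of $E_8/E_6\to X$. Let $Y_2\subset Y_3$ be the unions of the first two and of the first three orbits.

We have $\mathbf h^{16}(E_7/E_6)=0$, and $\mathbf h^{14}(E_7/D_5A_1)=0$ by (7). So $e^8$ vanishes on $Y_2$. Hence $e^9|_{Y_3}$ lifts to the pair $(Y_3,Y_2)$. That pair has no class of degree $18$, because $\mathbf h^7(E_7/D_5)=0$. Thus $e^9|_{Y_3}=0$.

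The only cell of dimension at most $18$ outside $Y_3$ is $\nu=\omega_3-2\omega_8$. The simple roots of $\nu^\perp$ are $\alpha_1,\alpha_2,\alpha_4,\dots,\alpha_7$ and
$$\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5+\alpha_6+\alpha_7+\alpha_8.$$
The last has height $10$, so this cell is not chessboard. Therefore $e^9=0$ on $X$.

Since $\mathbf h^{17}(E_8/E_6)=0$, multiplication by $e$ is injective on $\mathbf h^{16}(X)$. So $e^8=0$. Lemma 7 shows that $X$ is good, with
$$[X]=(1+t^2+\dots+t^{14})\langle19,23,27\rangle.$$

#### The remaining subsets

The equal-rank case of Lemma 6 gives $D_5A_1$ and $D_4A_1$ inside $E_6A_1$. Every remaining proper subset containing $D_4$ is equivalent to one of these, by moving within the component $\{7,8\}$.

Every other subset is equivalent to $rA_1$ with $r\le4$, and there is one conjugacy class for each $r$. For $r\le3$, the class has a representative in $E_6$.

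For $4A_1\sim A_5A_1$, it suffices to prove rational collapse for $E_8/A_5A_1\to E_8/E_6A_1$. The fibre $Sp(4)/SU(4)$ has generators in degrees $6$ and $15$. The first is a characteristic class. The second is universally transgressive: the map $H^{16}(BSp(4))\to H^{16}(BSU(4))$ goes from dimension $5$ to dimension $4$, and only this generator can kill its kernel. Its transgression lies in $\mathbf h^{16}(E_8/E_6A_1)=0$. So Lemma 6 applies.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Put $\beta_j=\dim H^j(X;\mathbb Q)$ and $\beta=\sum\beta_j$.

**Upper bound.** Since $X_{\mathbb C}$ has only even cells, the Bott sequence gives $W^i\cong KO^{2i-1}(X_{\mathbb C})$. In the Atiyah–Hirzebruch spectral sequence, the $E_3$-terms of this total degree are the $Sq^2$-cohomology groups in degrees $2j$ with $j\equiv i\pmod4$ [Z1, §3].

The variety $X_{\mathbb C}$ is a conjugation space. So the degree-halving isomorphism $H^{2*}(X_{\mathbb C};\mathbb F_2)\cong H^*(X;\mathbb F_2)$ carries $Sq^2$ to $Sq^1$ [FP]. Theorem A now gives $\dim W^i\le\sum_{j\equiv i}\beta_j$. It remains to prove $\sum_i\dim W^i\ge\beta$.

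**Lower bound.** By Bousfield's lemma [Z2, §1], $\bigoplus W^i$ is the Tate cohomology $\hat H^0\oplus\hat H^1$ of the duality involution on $K^0(X_{\mathbb C})$. This involution equals $\sigma^*$, where $\sigma$ is complex conjugation on $X_{\mathbb C}$. Indeed, $K^0$ is torsion-free, and both involutions act as $(-1)^j$ on $H^{2j}$.

Let $\mathbb R^-$ be the sign representation of $C_2=\langle\sigma\rangle$, and let $\xi$ be its complexification. Put
$$D=K^*_{C_2}(X_{\mathbb C})\oplus K^*_{C_2}(X_{\mathbb C}\times\mathbb R^-).$$
Restriction to the zero section and the Thom isomorphism for $\xi$ define an endomorphism $a$ of $D$. It exchanges the two summands and satisfies $a^2=1-\xi$.

The exact sequences of these restrictions form an exact couple. Its $E_1$-term is two copies of $K^0(X_{\mathbb C})$, with differentials $1+\sigma^*$ and $1-\sigma^*$. So its $E_2$-term is the Tate cohomology above. Its $E_\infty$-term is $\bar D/a\bar D$, where $\bar D$ is $D$ modulo $a$-power torsion.

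Since $(1+\xi)a^2=0$, we have $\xi=-1$ and $a^2=2$ on $\bar D$. By Segal's localization theorem [Se], $\bar D$ has rank $2\beta$. As $a$ is injective on $\bar D$, the group $\bar D/a\bar D$ has order $2^\beta$. Hence $\dim E_2\ge\beta$. ∎

For example, take the variety $E_8/P_8$, which is left open in [HZ]. By Proposition 9 and (S), its real points have untwisted classes in degrees $0,12,20,24,39,43,47,51$. So $W^0\cong W^3\cong(\mathbb Z/2)^4$ and $W^1=W^2=0$.
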